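\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\mut}{\mathrm{m}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Kdual}{\mathrm{D}}
\newcommand{\lten}{\otimes^{\mathbf{L}}}
\newcommand{\cpa}[1]{\KK\langle\!\langle #1\rangle\!\rangle}
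\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\REnd}{\mathbf{R}End}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pvd}{pvd}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title{Mutation of frozen Jacobian algebras at arbitrary silting objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define the mutation of an ice quiver with potential at any silting object of its relative Ginzburg algebra that contains the frozen projectives. The new potential is an explicit supertrace, and we prove that the two Ginzburg algebras are derived equivalent, over any field and with no condition on loops or $2$-cycles. Consequently, if one cluster-tilting object of a stably $2$-Calabi--Yau Frobenius category has a frozen Jacobian endomorphism algebra, frozen at the projective summands, then so does every basic cluster-tilting object, whether or not it is reachable by mutations. We also answer a question of Pressland, by constructing a Hom-finite Frobenius cluster category with a $2$-cycle at a mutable vertex.
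\end{abstract}
\maketitle

\section{Introduction}

Derksen--Weyman--Zelevinsky's mutation of quivers with potential \cite{DWZ} describes how endomorphism algebras change when a summand of a cluster-tilting object is exchanged \cite{BIRSm}, and it lifts to a derived equivalence of Ginzburg dg algebras \cite{KY}. Pressland extended the rule to ice quivers with potential, and proved that it computes the endomorphism algebras of mutated cluster-tilting objects in stably $2$-Calabi--Yau Frobenius categories \cite[Thms.~5.14--5.15]{Pr}. The corresponding derived equivalence is due to Wu \cite{Wu}. In each of these results, the vertex of mutation must not lie on a loop or a $2$-cycle. To iterate them one must therefore know that $2$-cycles never appear, and even then they only reach objects in the mutation class of the initial one. Categorical mutation has no such restriction, and loops and $2$-cycles already occur for Cohen--Macaulay modules over plane curves \cite{BIKR}.

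In this paper we remove all of these hypotheses. Our results, which hold over an arbitrary field, are the following.

\begin{enumerate}
\item In Section~\ref{s:mutation}, we start from any ice quiver with potential $(Q,F,W)$, and any basic silting object $P$ over its relative Ginzburg algebra having the frozen projectives as summands. We construct a new ice quiver with potential $\widetilde\mu_P(Q,F,W)$, whose potential is
\[W'=\str\Big(W(x)-\sum_a\xi_a[c,x_a]-\theta c^2\Big)\]
for certain matrices $c$, $x_a$, $\xi_a$ and $\theta$, found by linear algebra. Special cases are the usual rule, and a rule for mutating at a vertex with loops.
\item In Section~\ref{s:equivalence}, we prove that the derived endomorphism algebra of $P$ is the relative Ginzburg algebra of $\widetilde\mu_P(Q,F,W)$ (Theorem~\ref{t:dg}).
\item In Section~\ref{s:ct}, we consider a Krull--Schmidt stably $2$-Calabi--Yau Frobenius category with a cluster-tilting object $T$ such that $\End(T)^\op\cong\cJ(Q,F,W)$, the frozen vertices corresponding to the projective summands. We show that the endomorphism algebra of \emph{every} basic cluster-tilting object is the frozen Jacobian algebra of a mutation of $(Q,F,W)$ (Theorem~\ref{t:frob}). If $\cJ(Q,F,W)$ has finite dimension and finite global dimension, then none of their quivers has loops or $2$-cycles (Corollary~\ref{c:fz}). Without a Jacobian presentation this fails, even at mutable vertices (Example~\ref{e:counter}), which answers a question raised in \cite[App.~A]{Pr}.
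\end{enumerate}

Several earlier results go in this direction. Oppermann \cite{Op} gives a rule for the silting mutation of a dg quiver algebra at a vertex without loops in degree $0$. For uncompleted Ginzburg algebras, he deduces that the usual formula remains valid at a vertex on $2$-cycles. Bertani-{\O}kland--Oppermann \cite{BO} mutate quivers with loops and $2$-cycles when a suitable Galois covering exists, and Li--Liu--Mou--Pan \cite{LLMP} develop a combinatorial mutation theory for quivers with $2$-cycles. In characteristic $0$, the structure theorems of Van den Bergh \cite{VdB} and Keller--Liu \cite{KL1,KL2} produce a potential from a (relative) Calabi--Yau structure on a dg enhancement, and so offer another route to the existence of some $W'$. We assume no such structure on the Frobenius category, and we obtain $W'$ by a closed formula. Moreover, the formula involves no division. This matters because in positive characteristic there are $2$-Calabi--Yau tilted algebras that are not Jacobian \cite{La}.

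Some of the ideas we use are well known. The expression for $W'$ is an instance of the Chern--Simons functional on twisted complexes, which underlies Kontsevich--Soibelman's treatment of mutation \cite[\S8]{KS}; see also \cite{Se}. The auxiliary dg algebra in Section~\ref{s:equivalence} is a variant of the algebra of matrix entries of Berest--Khachatryan--Ramadoss \cite{BKR}, and we follow Keller--Yang \cite{KY} in realising the equivalence by an explicit bimodule.

We work over a field $\KK$, and write $\Kdual=\Hom_\KK(-,\KK)$. Modules are left modules unless we say otherwise, and paths are read from right to left. Differentials have degree $1$, and commutators are graded.

\section{Ginzburg algebras}
\label{s:ginzburg}

We first fix our terminology, which mostly follows \cite{Pr}. An arrow $a$ has tail $ta$ and head $ha$.

\begin{defn}
An \emph{ice quiver with potential} $(Q,F,W)$ consists of a finite quiver $Q$, a subquiver $F$, and a possibly infinite linear combination $W$ of cycles of length at least $2$, taken up to rotation. The vertices and arrows of $F$ are \emph{frozen}; the other vertices are \emph{mutable} and the other arrows \emph{unfrozen}. We put $e=\sum_{i\in F_0}e_i$. The \emph{frozen Jacobian algebra} $\cJ(Q,F,W)$ is the quotient of the complete path algebra $\cpa{Q}$ by the closed ideal generated by the cyclic derivatives $\partial_aW$ with $a$ unfrozen. We call $(Q,F,W)$ \emph{reduced} if each term of $W$ has length at least $3$ and contains an unfrozen arrow, in which case $Q$ is the Gabriel quiver of $\cJ(Q,F,W)$.
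\end{defn}

Unlike \cite{Pr}, we allow loops in the quadratic terms of $W$, since mutation can create such terms. We therefore need a slightly more general form of reduction.

\begin{prop}[cf.~{\cite[Thm.~4.6]{DWZ}, \cite[Thm.~3.6]{Pr}}]
\label{p:reduction}
For every ice quiver with potential there is a reduced one, called its \emph{reduction}, with the same vertices, the same frozen vertices, and an isomorphic frozen Jacobian algebra.
\end{prop}
\begin{proof}
We use the chain rule \cite[Lem.~3.9]{DWZ}, whose proof is unaffected by loops. It says that if $\varphi$ is a homomorphism of complete path algebras fixing the vertices, then $\partial_a\varphi(W)=\sum q\,\varphi(\partial_bW)\,p$. Here the sum runs over all arrows $b$ and all decompositions $paq$ of the paths in $\varphi(b)$, weighted by their coefficients. In particular, an automorphism fixing the vertices and preserving the span of the frozen arrows does not change the frozen Jacobian algebra \cite[Prop.~3.10]{Pr}.

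For unfrozen $a$ and $b$, the coefficients of $b$ in $\partial_aW$ form a symmetric matrix. After a linear change of the unfrozen arrows, this matrix is the direct sum of an invertible block, indexed by arrows $y$, and a zero block, indexed by arrows $z$. The elements $\partial_yW$ and the arrows other than the $y$ then freely generate $\cpa{Q}$. Hence the quotient map $\varphi$ by the $\partial_yW$ identifies the quotient with the complete path algebra on these other arrows. The chain rule gives $\partial_z\varphi(W)=\varphi(\partial_zW)$, so we may delete the $y$ and replace $W$ by $\varphi(W)$.

Now the linear parts of the relations involve only frozen arrows. So each quadratic term of $W$ contains a frozen arrow or, in characteristic $2$, is the square of a loop. Such squares, and terms with no unfrozen arrow, do not contribute to the relations, and we discard them. After linear changes, the quadratic part of $W$ is $\sum_i\alpha_i\beta_i$, for distinct unfrozen arrows $\alpha_i$ and distinct frozen arrows $\beta_i$. Among the remaining terms that contain some $\beta_i$, write those of least length as $\sum_iq_i\beta_i$. The substitution $\alpha_i\mapsto\alpha_i-q_i$ increases this least length. Passing to the limit, we get $W=\sum_i\alpha_i\beta_i+W_1$, where $W_1$ has no quadratic terms and involves no $\beta_i$. The relation $\partial_{\alpha_i}W=\beta_i+\partial_{\alpha_i}W_1$ merely eliminates $\beta_i$. Thus we may delete the $\beta_i$, freeze the $\alpha_i$, and keep those terms of $W_1$ that still contain an unfrozen arrow.
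\end{proof}

\begin{defn}
A \emph{complete dg path algebra} $R$ is the degreewise completed path algebra of a finite quiver with arrows in degrees $\leq0$, together with a continuous differential that kills the vertex idempotents and takes values in the closed ideal $\fm$ generated by the arrows. We write $S=R/\fm=\bigoplus_iS_i$, and $L(R)$ for the complex $\fm/\fm^2$. The derived category $\cD(R)$ contains the subcategories $\per R$ of perfect objects and $\pvd R$ of objects with finite-dimensional total cohomology.
\end{defn}

\begin{defn}[\cite{Gi,Wu}]
The \emph{relative Ginzburg algebra} $\Gamma(Q,F,W)$ is the complete dg path algebra with the arrows of $Q$ in degree $0$, an arrow $\bar a\colon ha\to ta$ of degree $-1$ for each unfrozen arrow $a$, and a loop $\ell_k$ of degree $-2$ at each mutable vertex $k$. Its differential is
\[d\bar a=\partial_aW,\qquad d\ell_k=e_k\Big(\sum_{a\text{ unfrozen}}[a,\bar a]\Big)e_k.\]
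Thus $H^0\Gamma(Q,F,W)=\cJ(Q,F,W)$. We put $\ell=\sum_k\ell_k$.
\end{defn}

We recall some standard facts about a complete dg path algebra $R$; see \cite[\S2]{AI} and \cite[\S2, App.~A]{KY}. The category $\per R$ is Krull--Schmidt. Its objects are represented by the dg modules that are finitely generated and projective as graded modules. These are cofibrant and \emph{pseudocompact}, that is, inverse limits of finite-dimensional dg modules, and every map from one of them to a pseudocompact module is continuous. Each finite-dimensional dg module is killed by a power of $\fm$.

\begin{lem}
\label{l:nakayama}
Let $R$ be a complete dg path algebra.
\begin{enumerate}
\item A continuous morphism $R'\to R$ of complete dg path algebras which is the identity on vertices, and induces a quasi-isomorphism $L(R')\to L(R)$, is a quasi-isomorphism.
\item Let $Z$ be a pseudocompact dg module, bounded above, with highest non-zero cohomology $H=H^n(Z)$. Then $H^n(S\lten_RZ)=H/\fm H\neq0$. Hence a bounded above pseudocompact dg module is acyclic if it is killed by $S\lten_R-$, or equivalently by $\RHom_R(-,S)$.
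\end{enumerate}
\end{lem}
\begin{proof}
In (i), the K\"unneth formula gives quasi-isomorphisms on each $\fm^r/\fm^{r+1}$, hence on the finite-dimensional quotients by $\fm^r$, and hence on their limits. Statement (ii) is Nakayama's lemma for the pseudocompact $H^0(R)$-module $H$.
\end{proof}

Let $X$ and $X'$ be finite-dimensional dg $R$-modules with zero differential, with actions $\rho$ and $\rho'$. Let $E^n(X,X')$ be the space of pairs $(g,\delta)$, where $g\colon X\to X'$ is $S$-linear of degree $n$, and $\delta\colon R\to\Hom_\KK(X,X')$ is a continuous derivation of degree $n-1$ vanishing on $S$. Such a derivation is freely determined by its values on the arrows. We make $E(X,X')$ a complex by setting
\[d_E(g,\delta)=\big(0,\ \gamma\mapsto\delta(d\gamma)-[g,\gamma]\big),\qquad [g,\gamma]=g\rho(\gamma)-(-1)^{n|\gamma|}\rho'(\gamma)g.\]
Note that $E^n(X,X')=E^1(X,X'[n-1])$.

\begin{lem}
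\label{l:standard}
\begin{enumerate}
\item The module $X$ is perfect, and $H^nE(X,X')=\Hom_{\cD(R)}(X,X'[n])$. A $1$-cocycle $(g,\delta)$ corresponds to the extension $X'\oplus X$ with differential $\left(\begin{smallmatrix}0&g\\0&0\end{smallmatrix}\right)$ and action $\left(\begin{smallmatrix}\rho'&\delta\\0&\rho\end{smallmatrix}\right)$.
\item Each object of $\pvd R$ is isomorphic to a finite-dimensional dg module with zero differential.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Omega$ be the kernel of $R\otimes_SX\to X$. The elements $\gamma\otimes v-1\otimes\gamma v$, for $\gamma$ an arrow, identify the graded module $\Omega$ with $R\otimes_SL(R)\otimes_SX$. This is clear for simple $X$, and follows in general by induction on the length. So $X$ is perfect, and $\RHom_R(X,X')$ is the shifted cone of $\Hom_S(X,X')\to\Hom_R(\Omega,X')$. Evaluating on the elements $\gamma\otimes v-1\otimes\gamma v$ identifies $\Hom_R(\Omega,X')$ with the space of derivations. After adjusting by signs depending only on the degree, the shifted cone becomes $E(X,X')$, and pushing out along a cocycle gives the stated extension.

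For (ii), let $Z\in\pvd R$ be non-zero. A simple submodule of its lowest cohomology gives a triangle $X'\to Z\to X\to X'[1]$ in which $X'$ is a shifted simple module and $\dim H^*(X)=\dim H^*(Z)-1$. By induction and (i), $Z$ is isomorphic to a dg module of dimension $\dim H^*(Z)$, whose differential must then vanish.
\end{proof}

\section{Mutation}
\label{s:mutation}

Fix an ice quiver with potential $(Q,F,W)$, and write $\Gamma=\Gamma(Q,F,W)$ and $A=\cJ(Q,F,W)$.

\begin{defn}
An object $P\in\per\Gamma$ is \emph{silting} if $\Hom(P,P[n])=0$ for all $n>0$ and $P$ generates $\per\Gamma$ as a thick subcategory. We call it \emph{$F$-silting} if, in addition, $P=\bigoplus_{j\in Q_0'}P_j$ with the $P_j$ indecomposable and pairwise non-isomorphic, where $F_0\subseteq Q_0'$ and $P_i=\Gamma e_i$ for $i\in F_0$.
\end{defn}

Let $P$ be $F$-silting. Our construction starts from the simple-minded collection dual to $P$.

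\begin{lem}[cf.~\cite{KoY}]
\label{l:simples}
There is a finite-dimensional dg $\Gamma$-module $X=\bigoplus_{j\in Q_0'}X_j$ with zero differential such that
\begin{enumerate}
\item $\Hom(P_i,X_j[n])$ is one-dimensional if $i=j$ and $n=0$, and is zero otherwise,
\item $\Hom(X,X[n])=0$ for $n<0$, and $\Hom(X,X)$ has basis $\{\id_{X_j}\}$, and
\item $X$ generates $\pvd\Gamma$ as a thick subcategory.
\end{enumerate}
Property (i) determines $X_j$ up to isomorphism in $\cD(\Gamma)$.
\end{lem}
\begin{proof}
By \cite{Ke}, there is an equivalence $\cD(\Gamma)\simeq\cD(B)$ taking $P$ to $B=\tau_{\leq0}\REnd(P)^\op$. It preserves $\per$, and hence $\pvd$. The simple $H^0(B)$-modules are the residue division algebras $\Delta_j$ of the local rings $\End(P_j)^\op$. These are finite-dimensional, since some $\Hom(P_j,S[n])$ is non-zero and finite-dimensional by Lemma~\ref{l:nakayama}. Let $X_j$ be the corresponding objects of $\pvd\Gamma$, represented as in Lemma~\ref{l:standard}(ii). They are the simple objects in the heart of a bounded t-structure, and this heart is a length category. So all the claims follow once we know that $\dim\Delta_j=1$.

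The Euler pairing between $K_0(\per\Gamma)$ and $K_0(\pvd\Gamma)$ is perfect, with dual bases $[\Gamma e_i]$ and $[S_i]$. As the $[X_j]$ also form a basis, some class pairs with $[X_j]$ to give $1$. But the $[P_i]$ span $K_0(\per\Gamma)$ \cite[Thm.~2.27]{AI}, and each pairs with $[X_j]$ to give a multiple of $\dim\Delta_j$.
\end{proof}

Write $\rho_0$ for the action of $\Gamma$ on $X$, and $S'=\KK Q_0'$, which acts on $X$ from the right by the projections onto the $X_j$. By (i), if $i$ is frozen then $e_iX=e_iX_i$ is a line in degree $0$. Since $\fm$ acts nilpotently and preserves each $X_j$, it follows that
\begin{equation}
\label{eq:frozen-zero}
\rho_0(e\fm e)=0.
\end{equation}
Let $E=E(X,X)=\bigoplus_{i,j}E(X_j,X_i)$. Let $E_\mut\subseteq E$ consist of the pairs $(g,\delta)$ such that $g(eX)=0$ and $\delta(a)=0$ for all frozen arrows $a$. Then $E_\mut^n=E^n$ for $n\neq0,1$, and
\[E^0=E^0_\mut\oplus\bigoplus_{i\in F_0}\KK\id_{X_i},\qquad E^1=E^1_\mut\oplus\bigoplus_{a\in F_1}\KK u^a.\]
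Here $u^a$ has a single non-zero component $\delta(a)\colon e_{ta}X\to e_{ha}X$, which matches fixed basis vectors of these lines. By \eqref{eq:frozen-zero}, $E_\mut$ is a subcomplex, and $d_E(E^0)=d_E(E^0_\mut)$. Choose a decomposition
\begin{equation}
\label{eq:slice}
E^1_\mut=V_\mut\oplus d_E(E^0)
\end{equation}
compatible with the summands $E(X_j,X_i)$, and put $V=V_\mut\oplus\bigoplus_{a\in F_1}\KK u^a$. Choose a basis $(u^y)$ of $V$ consisting of the $u^a$ and a basis of $V_\mut$, each element lying in some $E(X_j,X_i)$. Let $Q'$ be the quiver on $Q_0'$ with an arrow $y\colon j\to i$ for each $u^y\in E^1(X_j,X_i)$. It contains $F$ as a subquiver, the arrow $a$ corresponding to $u^a$.

To define the potential we need some notation for matrices. Fix a homogeneous basis $(v_p)$ of $X$, with each $v_p$ lying in some $e_kX_j$, and write $j(p)$ for this $j$. Let $R$ be a complete graded path algebra with vertex set $Q_0'$. A \emph{matrix of degree $m$} over $R$ is an endomorphism $f\colon v_q\mapsto\sum_pv_pf_{pq}$ of degree $m$ of the right module $X\otimes_{S'}R$. Thus $f_{pq}\in e_{j(p)}Re_{j(q)}$ has degree $m+|v_q|-|v_p|$. For a linear map $u\colon X_j\to X_i$ and a homogeneous element $y\in e_iRe_j$, let $y\cdot u$ be the matrix with entries $(-1)^{|y||v_p|}u_{pq}y$. The \emph{supertrace} of a matrix, or of a linear map, of degree $0$ is $\str f=\sum_p(-1)^{|v_p|}f_{pp}$. If $|f|+|f'|=0$, then $\str(ff')\equiv(-1)^{|f|}\str(f'f)$ modulo commutators.

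We use matrices $c$, $x_a$, $\xi_a$ and $\theta$, of degrees $1$, $0$, $-1$ and $-2$ respectively. There is an $x_a$ for every arrow $a$ of $Q$, and a $\xi_a$ for every unfrozen one. Label the components of $u=(g,\delta)\in E$ by these symbols, as
\[u_c=g,\qquad u_{x_a}=\delta(a),\qquad u_{\xi_a}=\delta(\bar a),\qquad u_\theta=\delta(\ell).\]
For each such symbol $f$, define a matrix over $\cpa{Q'}$ by
\begin{equation}
\label{eq:generic}
f=f_0+\sum_yy\cdot u^y_f,
\end{equation}
where $f_0$ is $0$, $\rho_0(a)$, $\rho_0(\bar a)$ or $\rho_0(\ell)$ respectively.

\begin{defn}
\label{d:mutation}
The \emph{premutation} of $(Q,F,W)$ at $P$ is $\widetilde\mu_P(Q,F,W)=(Q',F,W')$, where
\begin{equation}
\label{eq:potential}
W'=\str\Big(W(x)-\sum_{a\text{ unfrozen}}\xi_a[c,x_a]-\theta c^2\Big).
\end{equation}
Here $W(x)$ is obtained by substituting $x_a$ for each arrow $a$; it converges because the arrows act nilpotently on $X$. The \emph{mutation} $\mu_P(Q,F,W)$ is the reduction of $\widetilde\mu_P(Q,F,W)$.
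\end{defn}

Let $\cF$ be the set of symbols consisting of $c$, $\theta$, and the $x_a$ and $\xi_a$ with $a$ unfrozen. It has an involution $f\mapsto f^\dagger$ exchanging $c$ with $\theta$ and $x_a$ with $\xi_a$, and $|f|+|f^\dagger|=-1$. Put
\begin{equation}
\label{eq:G}
\begin{aligned}
G(c)&=-c^2,&G(x_a)&=-[c,x_a],\\
G(\xi_a)&=\partial_aW(x)-[c,\xi_a],\qquad&G(\theta)&=\sum_{k\text{ mutable}}e_k\Big(\sum_{a\text{ unfrozen}}[x_a,\xi_a]\Big)e_k-[c,\theta].
\end{aligned}
\end{equation}

\begin{lem}
\label{l:derivatives}
The series $W'$ has no terms of length less than $2$. For each unfrozen arrow $y$ of $Q'$,
\[\partial_yW'=\sum_{f\in\cF}\sum_{p,q}(-1)^{|v_p|}(u^y_f)_{pq}\,G(f^\dagger)_{qp}.\]
\end{lem}
\begin{proof}
Let $y'$ be a new arrow parallel to $y$, and replace $y$ by $y+y'$. The part of $W'$ linear in $y'$ is, up to rotation, $y'\partial_yW'$. On the other hand, each $f\in\cF$ changes by $f'=y'\cdot u^y_f$, and the other $x_a$ are unchanged. Moving $f'$ to the front under the supertrace, the linear part of the change in \eqref{eq:potential} is
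\[\str\Big(\sum_ax_a'\big(\partial_aW(x)-[c,\xi_a]\big)-\sum_a\xi_a'[c,x_a]-\theta'c^2+c'\Big(\sum_a[x_a,\xi_a]-[c,\theta]\Big)\Big).\]
Since $c'$ is supported at the mutable vertices of $Q$, this is $\sum_f\str(f'G(f^\dagger))$, and the formula follows.

The matrices $G(f)$ have no constant terms, because $\rho_0d=0$. For $a$ frozen, $\partial_aW'$ is the single entry of $\partial_aW(x)$, which has no constant term by \eqref{eq:frozen-zero}. So $W'$ has no linear terms. It has no constant term since $\rho_0(W)$ is nilpotent.
\end{proof}

\begin{rem}
\label{r:two-term}
Suppose that each $X_j$ is an $A$-module placed in degree $0$ or $-1$, so that $X=M\oplus N[1]$. Then $\theta=0$, the matrix $c$ maps $N$ to $M$, each $\xi_a$ maps $M$ to $N$, and $x_a$ has diagonal blocks $x_a^M$ and $x_a^N$. Formula \eqref{eq:potential} becomes
\begin{equation}
\label{eq:two-term}
W'=\tr W(x^M)-\tr W(x^N)-\sum_{a\text{ unfrozen}}\tr\big(\xi_a(x_a^Mc-cx_a^N)\big).
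\end{equation}
\end{rem}

\begin{eg}
\label{e:vertex}
Let $k$ be a mutable vertex such that $\Gamma e_k$ has a minimal left $\add\Gamma(1-e_k)$-approximation $\Gamma e_k\to B$. Let $P_k$ be its cone, and $P_i=\Gamma e_i$ for $i\neq k$. Then $P$ is $F$-silting \cite[Thm.~2.31]{AI}, and we write $\mu_k$ for $\mu_P$. We claim that
\[X_k=S_k[1],\qquad X_i=M_i:=Ae_i/A(1-e_k)(\rad A)e_i\quad(i\neq k).\]
Indeed, $(1-e_k)M_i$ is spanned by $e_i$. Moreover, $e_kM_i$ is the part at $i$ of the top of the right $(1-e_k)A(1-e_k)$-module $e_kA(1-e_k)$, so the components $\Gamma e_k\to\Gamma e_i$ of the approximation form a basis of it. Thus $\Hom(B,M_i)\to\Hom(\Gamma e_k,M_i)$ is bijective, and Lemma~\ref{l:simples}(i) holds. Hence \eqref{eq:two-term} is a rule for mutating at $k$, whatever loops and $2$-cycles pass through it.

Now assume that there is no loop at $k$, and that no term of $W$ is a $2$-cycle through $k$. Then $e_kM$ has a basis given by the arrows $\alpha$ with head $k$, and all other arrows act on $X$ as zero. For $(g,\delta)\in E^0$ we have $\delta(\partial_aW)=0$ by the assumption on $W$. So $d_E(E^0)$ consists of the pairs whose only non-zero components are the $\delta(\alpha)$, and we may take $V$ to be defined by $\delta(\alpha)=0$. Let $\beta$ range over the arrows with tail $k$. The arrows of $Q'$ are the arrows of $Q$ away from $k$, the entries $[\beta\alpha]$ of $x_\beta^M$, the entries $\alpha^*$ of $c$, and the entries $\beta^*$ of $\xi_\beta$. Formula \eqref{eq:two-term} reads
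\[W'=[W]-\sum_{\alpha,\beta}\beta^*[\beta\alpha]\alpha^*,\]
where $[W]$ is obtained from $W$ by replacing each $\beta\alpha$ with $[\beta\alpha]$. After changing the signs of the $\alpha^*$, this is the rule of \cite[\S5]{DWZ} and \cite[Def.~4.1]{Pr}.
\end{eg}

\begin{eg}
Let $Q$ have a frozen vertex $0$ with a frozen loop $z$, a mutable vertex $1$ with a loop $w$, and arrows $\alpha\colon0\to1$ and $\beta\colon1\to0$. Let $W=z\beta\alpha-w\alpha\beta+w^{n+1}$ with $n\geq2$. Over $\mathbb{C}$, the algebra $A$ is the endomorphism algebra of a cluster-tilting module over the curve singularity of type $\mathsf{A}_{2n-1}$; cf.~\cite{BIKR}. We mutate at $1$. Since $w\alpha=\alpha z$ in $A$, the module $M_0$ has basis $e_0,\alpha$. The space $d_E(E^0)$ is spanned by the components $\delta(\alpha)$ and $\delta(\bar\beta)$, so we may take $x^M_\alpha=1$ and $\xi_\beta=0$. Then $Q'$ has loops $z$, $b=x^M_\beta$ and $w_0=x^M_w$ at $0$, a loop $w_1=x^N_w$ at $1$, and arrows $\xi=\xi_w\colon0\to1$ and $c\colon1\to0$. The potential is
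\[W'=zb-w_0b+w_0^{n+1}-w_1^{n+1}-\xi(w_0c-cw_1).\]
Reduction removes $b$, sets $w_0=z$ and discards $z^{n+1}$, leaving $-(zc\xi-w_1\xi c+w_1^{n+1})$. So $\mu_1(Q,F,W)\cong(Q,F,-W)$, reflecting the symmetry between the two branches of the curve.
\end{eg}

\section{Derived equivalence}
\label{s:equivalence}

We keep the notation of Section~\ref{s:mutation}, and write $\Gamma'=\Gamma(Q',F,W')$. This section is devoted to the following result.

\begin{thm}
\label{t:dg}
Let $(Q,F,W)$ be an ice quiver with potential and $P\in\per\Gamma$ an $F$-silting object. For any choices in Definition~\ref{d:mutation}, there is a dg $\Gamma$-$\Gamma'$-bimodule $Y$ such that
\[Y\lten_{\Gamma'}-\colon\cD(\Gamma')\to\cD(\Gamma)\]
is an equivalence taking $\Gamma'e_j$ to $P_j$. In particular, $\End_{\cD(\Gamma)}(P)^\op\cong\cJ(\mu_P(Q,F,W))$.
\end{thm}

We first construct $Y$ over a larger dg algebra $R$, and then show that $R$ is quasi-isomorphic to $\Gamma'$. Consider the subcomplex $E_+=V\oplus E^{\geq2}$ of $E$. Extend $(u^y)$ to a homogeneous basis of $E_+$, with each element again lying in some $E(X_j,X_i)$. Let $R$ be the complete graded path algebra with an arrow $y\colon j\to i$ of degree $1-n$ for each $u^y\in E^n(X_j,X_i)$, so that $R^0=\cpa{Q'}$. Let $\fm_R$ be its arrow ideal.

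From now on, $c$, $x_a$, $\xi_a$ and $\theta$ denote the matrices over $R$ given by \eqref{eq:generic}, with the sum taken over all arrows of $R$. Their entries of positive degree vanish, and their entries of degree $0$ are as before. Since $E_+$ contains all of $E^{\geq2}$, their entries of negative degree, apart from those forced to vanish by the idempotents of $\Gamma$, form a basis of the span of the arrows of negative degree.

Given a derivation $d$ of $R$ of degree $1$, define $df$ for a matrix $f$ by $(df)_{pq}=(-1)^{|v_p|}d(f_{pq})$. This is a derivation of the algebra of matrices, and $d(y\cdot u)=dy\cdot u$. By the previous paragraph, there is a unique continuous derivation $d$ of $R$, vanishing on $S'$, such that
\begin{equation}
\label{eq:dR}
df=G(f)\qquad\text{for $f=c,\,x_a,\,\xi_a,\,\theta$},
\end{equation}
where $G$ is given by \eqref{eq:G}. Indeed, this defines $d$ on the entries of negative degree, and at all other positions both sides have positive degree and so vanish. Let $\rho$ be the continuous homomorphism from $\Gamma$ to the algebra of matrices with $\rho(a)=x_a$, $\rho(\bar a)=\xi_a$ and $\rho(\ell_k)=e_k\theta e_k$, extending the action of $S$ on $X$. It exists because $\rho_0(\fm)$ is nilpotent.

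\begin{lem}
\label{l:bimodule}
The pair $(R,d)$ is a complete dg path algebra. The module $Y=X\otimes_{S'}R$, with left action $\rho$ and differential $v\otimes r\mapsto c(v\otimes r)+(-1)^{|v|}v\otimes dr$, is a dg $\Gamma$-$R$-bimodule with $Y\otimes_RS'=X$. Moreover,
\begin{equation}
\label{eq:linear}
\sum_ydy\cdot u^y\equiv\sum_yy\cdot d_E(u^y)\pmod{\fm_R^2}
\end{equation}
in each component. Hence the complex $L(R)$ is dual to $E_+$, up to a shift.
\end{lem}
\begin{proof}
The equations \eqref{eq:dR} say that
\begin{equation}
\label{eq:MC}
dc=-c^2,\qquad d\rho(\gamma)=\rho(d\gamma)-[c,\rho(\gamma)]
\end{equation}
for each arrow $\gamma$ of $\Gamma$. By the Leibniz rule and continuity, the second equation holds for all $\gamma\in\Gamma$. Therefore $d^2c=c^3-c^3=0$, and
\[d^2\rho(\gamma)=-[c,\rho(d\gamma)]+[c^2,\rho(\gamma)]+[c,\rho(d\gamma)]-[c,[c,\rho(\gamma)]]=0.\]
So $d^2=0$ on $R$, and \eqref{eq:MC} says precisely that $Y$ is a dg bimodule. Write $u^y=(g^y,\delta^y)$. Modulo $\fm_R^2$ we have $c^2\equiv0$ and $\rho(\gamma)\equiv\rho_0(\gamma)+\sum_yy\cdot\delta^y(\gamma)$ for all $\gamma$. Since $\rho_0d=0$, it follows that
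\[\rho(d\gamma)-[c,\rho(\gamma)]\equiv\sum_yy\cdot\big(\delta^y(d\gamma)-[g^y,\gamma]\big).\]
This shows that $d$ takes values in $\fm_R$, and proves \eqref{eq:linear}.
\end{proof}

The Calabi--Yau property of $\Gamma$ enters only through the next lemma.

\begin{lem}
\label{l:pairing}
The formula $\langle u,w\rangle=\sum_{f\in\cF}(-1)^{(n-1)|f|}\str(u_fw_{f^\dagger})$ defines a perfect pairing $E^n_\mut\times E^{3-n}_\mut\to\KK$. For $u\in E^n_\mut$ and $w\in E^{2-n}_\mut$, we have $\langle d_Eu,w\rangle=(-1)^n\langle u,d_Ew\rangle$.
\end{lem}
\begin{proof}
On $E_\mut$, the components $u_f$ and $w_{f^\dagger}$ range over dual spaces of linear maps, so the pairing is perfect. Write $u=(g,\delta)$, with $\kappa_a=\delta(a)$ and $\lambda_a=\delta(\bar a)$, and use primes for the components of $w$. Let $s=(-1)^{n-1}$, and omit $\rho_0$ and the sums over unfrozen $a$. Then
\begin{align*}
\langle u,d_Ew\rangle&=\str\big(sg[\kappa_a',\bar a]+sg[a,\lambda_a']-sg[g',\ell]+\kappa_a\delta'(\partial_aW)-\kappa_a[g',\bar a]-s\lambda_a[g',a]\big),\\
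\langle d_Eu,w\rangle&=\str\big(s[g,\bar a]\kappa_a'-[g,a]\lambda_a'-[g,\ell]g'-s\delta(\partial_aW)\kappa_a'+[\kappa_a,\bar a]g'+[a,\lambda_a]g'\big).
\end{align*}
Each term of the second line is $-s$ times the term above it. For the fourth terms, this is the identity $\str(\delta(\partial_aW)\kappa_a')=\str(\kappa_a\delta'(\partial_aW))$. Both sides of it are the sum, over all ways of marking two distinct unfrozen letters of a cycle in $W$, of the supertrace obtained by substituting $\kappa$ for the first and $\kappa'$ for the second. For the other terms, use $\str([p,q]r)=\str(p[q,r])$ and graded antisymmetry, noting that $|\kappa_a'|=1-n$ and $|g'|=2-n$.
\end{proof}

\begin{prop}
\label{p:iota}
There is a quasi-isomorphism of dg algebras $\iota\colon\Gamma'\to R$, which is the identity on $\cpa{Q'}$ and satisfies
\[\iota(\bar y)=\sum_{f\in\cF}(-1)^{|f|}\sum_{p,q}(u^y_f)_{pq}\,f^\dagger_{qp},\qquad\iota(\ell_j)=\sum_{j(p)=j}(-1)^{|v_p|}\theta_{pp}.\]
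\end{prop}
\begin{proof}
We first check that $\iota$ commutes with the differentials. If $y$ is an arrow of $Q'$ and $(u^y_f)_{pq}\neq0$, then $|v_p|-|v_q|=|f|$. So by \eqref{eq:dR},
\[d\iota(\bar y)=\sum_{f\in\cF}\sum_{p,q}(-1)^{|v_p|}(u^y_f)_{pq}\,G(f^\dagger)_{qp}.\]
The entries $G(f^\dagger)_{qp}$ occurring here have degree $0$, so they only involve entries of degree $0$. Hence $d\iota(\bar y)=\partial_yW'$ by Lemma~\ref{l:derivatives}.

Now let $j$ be mutable. Then $eX_j=0$, and so
\[d\iota(\ell_j)=\sum_{j(p)=j}G(\theta)_{pp}=e_j\Big(\sum_{f\in\cF}(-1)^{|f|}\sum_{p,q}f_{pq}f^\dagger_{qp}\Big)e_j.\]
In each non-zero product, one factor has degree $0$ and the other has degree $-1$. In those products whose second factor has degree $0$, exchange $f$ with $f^\dagger$ and $p$ with $q$. The expression in brackets becomes
\[\sum_{f\in\cF}(-1)^{|f|}\sum_{|f_{pq}|=0}[f_{pq},f^\dagger_{qp}].\]
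The constant term of $f_{pq}$ vanishes unless $j(p)=j(q)$, in which case it commutes with $f^\dagger_{qp}$. So this expression equals $\sum_{y\text{ unfrozen}}[y,\iota(\bar y)]$, and $d\iota(\ell_j)=\iota(d\ell_j)$.

By Lemma~\ref{l:nakayama}(i), it remains to show that the dual $\pi\colon E_+\to\Kdual L(\Gamma')$ of the linear part of $\iota$ is a quasi-isomorphism. Substituting \eqref{eq:generic} in the definition of $\iota$ gives
\[\iota(\bar y)=\sum_{|z|=-1}\langle u^y,u^z\rangle z,\qquad\iota(\ell_j)=-\sum_{|z|=-2}\langle\id_{X_j},u^z\rangle z,\]
where $z$ runs over arrows of $R$. Let $S'_\mut\subseteq E^0_\mut$ be spanned by the $\id_{X_j}$ with $j$ mutable. By Lemma~\ref{l:pairing}, $\pi$ is surjective, and its kernel is
\[0\to V_\mut^\perp\to(S'_\mut)^\perp\to E^4\to E^5\to\cdots,\]
where $V_\mut^\perp\subseteq E^2$ and $(S'_\mut)^\perp\subseteq E^3$. By the same lemma, this kernel is dual, up to signs, to
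\[\cdots\to E^{-2}\to E^{-1}\to E^0_\mut/S'_\mut\to E^1_\mut/V_\mut\to0.\]
Lemmas~\ref{l:standard} and~\ref{l:simples}(ii) show that $H^n(E_\mut)=0$ for $n<0$, and that $S'_\mut$ maps isomorphically to $H^0(E_\mut)$. Together with \eqref{eq:slice}, this shows that the last complex is exact.
\end{proof}

\begin{lem}
\label{l:ext}
The functor $Y\lten_R-$ induces isomorphisms $\Hom_{\cD(R)}(S',S'[n])\to\Hom_{\cD(\Gamma)}(X,X[n])$ for all $n$.
\end{lem}
\begin{proof}
For $n\leq0$, this is Lemma~\ref{l:simples}(ii). Let $n\geq1$. By Lemma~\ref{l:standard} for $R$, a morphism $S'\to S'[n]$ is represented by a linear form $\lambda$ on the span of the arrows of degree $1-n$. By \eqref{eq:linear}, the map $\lambda\mapsto\sum_y\lambda(y)u^y$ identifies the complex of such forms with $E_+$. A cocycle $\lambda$ defines an extension $Z=S'[n-1]\oplus S'$ on which $y$ acts through $\lambda(y)$. By \eqref{eq:generic}, the extension $Y\otimes_RZ=X[n-1]\oplus X$ is the one defined by the cocycle $\sum_y\lambda(y)u^y$. So our map is the map $H^n(E_+)\to H^n(E)$ induced by inclusion. This is bijective, because $V$ is a complement of $d_E(E^0)$ in $E^1$.
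\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dg}]
By Proposition~\ref{p:iota}, we may work with $R$ in place of $\Gamma'$. Note that $Y$ is perfect and cofibrant over $R$. As a $\Gamma$-module it is bounded above and pseudocompact, being the limit of the $Y/Y\fm_R^r$.

The right $R$-module $Z_j=\RHom_\Gamma(P_j,Y)$ is perfect, and
\[Z_j\lten_RS'\cong\RHom_\Gamma(P_j,X)\cong e_jS'.\]
By Lemma~\ref{l:nakayama}(ii), the generator of $e_jS'$ lifts to an element $p_j\in H^0(Z_j)e_j$, and the resulting map $e_jR\to Z_j$ is a quasi-isomorphism. Thus we have morphisms $p_j\colon P_j\to Ye_j$ whose composites with the projections $Ye_j\to X_j$ are non-zero. Writing $p\colon P\to Y$ for their direct sum, the composite
\begin{equation}
\label{eq:composite}
R\to\RHom_\Gamma(Y,Y)\xrightarrow{p^*}\RHom_\Gamma(P,Y)
\end{equation}
is a quasi-isomorphism.

Next let $N=\Kdual X\lten_\Gamma Y$, so that $\Kdual N=\RHom_\Gamma(Y,X)$. This is a perfect right $R$-module, since $\Kdual X$ is a perfect right $\Gamma$-module. The unit of adjunction $\eta\colon S'\to\RHom_\Gamma(Y,X)$ is dual to a morphism $\varepsilon\colon N\to\Kdual S'$ of perfect right $R$-modules. The dual of $\varepsilon\lten_RS'$ is $\RHom_R(S',\eta)$, which is a quasi-isomorphism by Lemma~\ref{l:ext}. So $\varepsilon$ is invertible by Lemma~\ref{l:nakayama}(ii), and hence so is $\eta$. That is, the projections $Ye_j\to X_j$ form a basis of the total cohomology of $\RHom_\Gamma(Y,X)$.

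Comparing with Lemma~\ref{l:simples}(i), we see that $\RHom_\Gamma(p,X)$ is invertible. By Lemma~\ref{l:simples}(iii), so is $\RHom_\Gamma(p,S)$, and Lemma~\ref{l:nakayama}(ii) applied to the cone of $p$ shows that $p$ is invertible. Therefore $Y$ is a compact generator of $\cD(\Gamma)$, with $Ye_j\cong P_j$, and the first map in \eqref{eq:composite} is a quasi-isomorphism. It follows that $Y\lten_R-$ is an equivalence \cite[\S6.1]{Ke}. For the last statement, take $H^0$ and apply Proposition~\ref{p:reduction}.
\end{proof}

\begin{rem}
The condition on frozen summands cannot be dropped. If $Q=F$ is the quiver $1\to2$, then $\Gamma e_1[3]\oplus\Gamma e_2$ is silting, and its derived endomorphism algebra is the path algebra of one arrow of degree $-3$. This has a non-zero $\Ext^4$ between simple modules, which no relative Ginzburg algebra has, by Lemma~\ref{l:standard}.

The theorem shows that $\Gamma'$ is independent, up to quasi-isomorphism, of the choices in Definition~\ref{d:mutation}. We do not address whether the right equivalence class of $\mu_P(Q,F,W)$ is also independent of them.
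\end{rem}

\section{Cluster-tilting objects}
\label{s:ct}

The endomorphism algebra of a cluster-tilting object is an ordinary algebra, so we need to pass from $\Gamma$ to $A=\cJ(Q,F,W)$. We do not assume that $\Gamma\to A$ is a quasi-isomorphism. It is enough to have
\begin{equation}
\label{eq:star}
\Ext^1_A(S_k,A)=0\qquad\text{for every mutable vertex $k$.}
\end{equation}

\begin{lem}
\label{l:dense}
If \eqref{eq:star} holds, then $AeH$ is dense in the pseudocompact $A$-module $H=H^{-1}(\Gamma)$.
\end{lem}
\begin{proof}
Fix a mutable vertex $k$. Let $a$ range over the arrows of $Q$ with tail $k$, and $b$ over those with head $k$; all of these are unfrozen. By cyclic symmetry, there are elements $W_{ba}\in\cpa{Q}$ such that $\partial_aW=\sum_bbW_{ba}$ and $\partial_bW=\sum_aW_{ba}a$. By \cite[Prop.~3.3]{BIRSm}, the sequence
\begin{equation}
\label{eq:presentation}
\bigoplus_bAe_{tb}\xrightarrow{(W_{ba})}\bigoplus_aAe_{ha}\xrightarrow{(a)}Ae_k\to S_k\to0
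\end{equation}
is exact. So \eqref{eq:star} says that if $u_a\in e_{ha}A$ satisfy $\sum_aW_{ba}u_a=0$ for all $b$, then there is $u\in e_kA$ with $u_a=au$ for all $a$.

Let $z\in e_k\Gamma^{-1}$ be a cocycle. Sorting paths by their leftmost arrow, write $z=\sum_bbz_b+\sum_a\bar au_a$. Then $dz=0$ gives $\sum_aW_{ba}u_a=-dz_b$ for all $b$. Hence $u_a=au+dr_a$ for some $u\in e_k\Gamma^0$ and $r_a\in e_{ha}\Gamma^{-1}$. Now
\[z+d\Big(\ell_ku+\sum_a\bar ar_a\Big)=\sum_bb\Big(z_b+\bar bu+\sum_aW_{ba}r_a\Big).\]
The left-hand side is a cocycle, so each bracket on the right is a cocycle. Thus $e_kH\subseteq(\rad A)H$. It follows that $H=AeH+(\rad A)^rH$ for all $r$, as required.
\end{proof}

By a \emph{tilting module} we mean an $A$-module $U$ with a resolution of length one by finitely generated projectives, such that $\Ext^1_A(U,U)=0$ and there is an exact sequence $0\to A\to U^0\to U^1\to0$ with $U^0,U^1\in\add U$. Since $H^0$ is an equivalence $\add\Gamma\to\add A$, the minimal projective resolution of $U$ lifts to a morphism $P^{-1}\to P^0$ in $\add\Gamma$. We write $P(U)$ for its cone.

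\begin{thm}
\label{t:tilting}
Assume \eqref{eq:star}, and let $U$ be a basic tilting $A$-module with $Ae$ as a summand. Then $P=P(U)$ is $F$-silting, and
\[\End_A(U)^\op\cong\cJ(\mu_P(Q,F,W)).\]
\end{thm}
\begin{proof}
We have $A\lten_\Gamma P\cong H^0(P)=U$, so $\RHom_\Gamma(P,Z)=\RHom_A(U,Z)$ for any complex $Z$ of $A$-modules. If $C$ is the cone of a morphism in $\add\Gamma$, then $\Hom(C,Z)=0$ whenever $Z$ has cohomology only in degrees $\leq-2$. Apply this to the triangle $\tau_{\leq-1}P\to P\to U\to(\tau_{\leq-1}P)[1]$. We find that $\Hom(C,P)\to\Hom_A(H^0(C),U)$ is surjective, and that $\Hom(P,P[n])=\Ext^n_A(U,U)=0$ for $n>0$. We also obtain an exact sequence
\[\Ext^1_A(U,H^{-1}(P))\to\End(P)\to\End_A(U)\to0.\]

We show that its first term vanishes. As $H^0(P^{-1})\to H^0(P^0)$ is injective, $H^{-1}(P)$ is a quotient of $H^{-1}(P^0)\in\add H$. Since $U$ has projective dimension at most $1$, it suffices to prove that $\Ext^1_A(U,H)=0$. Now $AeH$ is a quotient of a direct sum of copies of $Ae\in\add U$, so $\Ext^1_A(U,AeH)=0$. Hence the image of
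\[\Hom_A(H^0(P^0),H)\to\Hom_A(H^0(P^{-1}),H)\]
contains all maps with values in $AeH$, and is dense by Lemma~\ref{l:dense}. It is also closed, being the image of a continuous map of pseudocompact vector spaces. So $\Ext^1_A(U,H)=0$, and $\End(P)\cong\End_A(U)$. In particular $P$ is basic, and it has $\Gamma e$ as a summand.

It remains to see that $P$ generates $\per\Gamma$. Choose $P',P''\in\add P$ with $H^0(P')=U^0$ and $H^0(P'')=U^1$, and lift $A\to U^0$ to a morphism $\Gamma\to P'$. Its cone $C$ is the cone of a morphism in $\add\Gamma$, and $A\lten_\Gamma C\cong H^0(C)=U^1$. The identity of $U^1$ lifts to a morphism $C\to P''$, which becomes invertible under $A\lten_\Gamma-$, and so is invertible by Lemma~\ref{l:nakayama}(ii). Thus $\Gamma$ lies in the thick subcategory generated by $P$, and Theorem~\ref{t:dg} applies.
\end{proof}

\begin{rem}
In this situation, $X_j\cong U\lten_{A'}S'_j$, where $S'_j$ is the simple module at $j$ over $A'=\End_A(U)^\op$, because this object satisfies Lemma~\ref{l:simples}(i). By the tilting theorem, it is an $A$-module in degree $0$ or $-1$. So the new potential is computed from finite-dimensional $A$-modules, by formula \eqref{eq:two-term}.
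\end{rem}

Now let $\cE$ be a Krull--Schmidt Frobenius category whose stable category is Hom-finite and $2$-Calabi--Yau. An object $T\in\cE$ is \emph{cluster-tilting} if $\add T=\{Z\in\cE:\Ext^1_\cE(T,Z)=0\}$. In this case $\add T$ contains the projectives, and for each $Z\in\cE$ there are conflations
\begin{equation}
\label{eq:approx}
0\to T^{-1}\to T^0\to Z\to0,\qquad0\to Z\to\widehat T^0\to\widehat T^1\to0
\end{equation}
whose other terms lie in $\add T$. Let $T$ be basic, and $T_k$ a non-projective indecomposable summand. Replacing $T_k$ by the cokernel of its minimal left $\add(T/T_k)$-approximation gives another cluster-tilting object $\mu_kT$, with no hypothesis on loops or $2$-cycles \cite[\S5]{IY}. We can now prove our main result on such categories.

\begin{thm}
\label{t:frob}
Let $T=\bigoplus_{i\in Q_0}T_i\in\cE$ be a cluster-tilting object with $\End_\cE(T)^\op\cong\cJ(Q,F,W)$, the summand $T_i$ corresponding to $e_i$. Assume that $i$ is frozen whenever $T_i$ is projective. Let $T'$ be any basic cluster-tilting object having $T_i$ as a summand for all $i\in F_0$. Then $P=P(\Hom_\cE(T,T'))$ is $F$-silting, and
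\[\End_\cE(T')^\op\cong\cJ(\mu_P(Q,F,W)).\]
The quiver of $\mu_P(Q,F,W)$ is the Gabriel quiver of this algebra, and its frozen vertices correspond to the $T_i$ with $i\in F_0$. In particular,
\begin{enumerate}
\item $\End_\cE(\mu_kT)^\op\cong\cJ(\mu_k(Q,F,W))$ for every mutable vertex $k$, and
\item if the frozen vertices correspond exactly to the projective summands of $T$, then every basic cluster-tilting object of $\cE$ has a frozen Jacobian endomorphism algebra.
\end{enumerate}
\end{thm}
\begin{proof}
We first check \eqref{eq:star}. Let $k$ be mutable. The presentation \eqref{eq:presentation} is obtained by applying $\Hom_\cE(T,-)$ to a complex $C_2\xrightarrow{\psi}C_1\xrightarrow{\varphi}T_k$ in $\add T$. Since $T_k$ is not projective, a deflation from a projective object onto $T_k$ is a radical morphism, and so it factors through $\varphi$. Hence $\varphi$ is a deflation \cite[Prop.~7.6]{Bu}. Every map from a projective object to $\ker\varphi$ factors through $C_2$, so $C_2\to\ker\varphi$ is a deflation for the same reason. Thus $\varphi$ is a cokernel of $\psi$. It follows that $\Hom_\cE(T_k,T)\to\Hom_\cE(C_1,T)\to\Hom_\cE(C_2,T)$ is exact, which is \eqref{eq:star}.

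Next we recall why $U=\Hom_\cE(T,T')$ is tilting (cf.~\cite{Iy}). The first conflation in \eqref{eq:approx}, for $Z=T'$, gives a projective resolution of $U$ of length one. Applying $\Hom_A(-,U)$ to it shows that $\End_A(U)=\End_\cE(T')$, and that $\Ext^1_A(U,U)$ embeds in $\Ext^1_\cE(T',T')=0$. The second conflation, for the cluster-tilting object $T'$ and $Z=T$, gives an exact sequence $0\to A\to U^0\to U^1\to0$. Since $Ae$ is a summand of $U$, Theorem~\ref{t:tilting} gives the isomorphism. The quiver is the Gabriel quiver because $\mu_P(Q,F,W)$ is reduced.

For $T'=\mu_kT$, the object $P$ is the one in Example~\ref{e:vertex}, which gives (i). Statement (ii) holds because every cluster-tilting object has all indecomposable projectives as summands.
\end{proof}

The assumption that projective summands are frozen is harmless, since freezing a vertex does not change $\cJ(Q,F,W)$. Thus, by Example~\ref{e:vertex}, statement (i) contains \cite[Thm.~5.14]{Pr}. It also shows that the usual formula remains correct at a loop-free vertex lying on $2$-cycles, when $W$ is reduced. Since the conclusion of Theorem~\ref{t:frob} has the same form as its hypothesis, it can be iterated indefinitely.

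In the Hom-finite case we can also identify the quivers. The next result extends \cite[Prop.~A.3]{Pr} from one mutation class to all cluster-tilting objects, and we use the argument given there in a slightly different form. We refer to \cite[Def.~4.4]{Pr} for extended Fomin--Zelevinsky mutation, which keeps track of arrows between frozen vertices.

\begin{cor}
\label{c:fz}
In the situation of Theorem~\ref{t:frob}(ii), suppose that $\End_\cE(T)$ is finite-dimensional and has finite global dimension. Then for every basic cluster-tilting object $T'$, the Gabriel quiver of $\End_\cE(T')^\op$ has no loops or $2$-cycles. Mutating $T'$ at any non-projective summand changes this quiver by extended Fomin--Zelevinsky mutation.
\end{cor}
\begin{proof}
The algebra $A'=\End_\cE(T')^\op$ is the endomorphism algebra of a tilting $A$-module, so it also has finite dimension and finite global dimension. By Lenzing's theorem \cite{Le}, its nilpotent elements lie in $[A',A']$. Write $A'=\cJ(Q',F',W')$ with $(Q',F',W')$ reduced. A loop of $Q'$ would be non-zero modulo $[A',A']+\rad^2A'$, so there are none. Then no term of any $\partial_aW'$ is a cycle. So a $2$-cycle would be non-zero modulo $[A',A']+\rad^3A'$, and there are none of these either.

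By Theorem~\ref{t:frob}(i) and Example~\ref{e:vertex}, the Gabriel quiver of a mutation of $T'$ is the quiver of the mutation of $(Q',F',W')$ in the sense of \cite[Def.~4.1]{Pr}. As this has no $2$-cycles, it is the extended Fomin--Zelevinsky mutation \cite[Prop.~4.6]{Pr}.
\end{proof}

\begin{eg}
Theorem~\ref{t:frob}(ii) applies to the categories $\mathcal{C}_w$ attached to elements of Coxeter groups \cite{BIRSc}, by \cite[Thm.~6.6]{BIRSm}, and to the Grassmannian cluster categories \cite{JKS}, by \cite[Thm.~10.3]{BKM}; see \cite[Ex.~5.13]{Pr}. So in these categories all basic cluster-tilting objects have frozen Jacobian endomorphism algebras, independently of whether they form a single mutation class.
\end{eg}

The category $\cE$ is a \emph{Frobenius cluster category} if it has cluster-tilting objects, and their endomorphism algebras all have global dimension at most $3$. It is left open in \cite[App.~A]{Pr} whether Hom-finiteness of such a category rules out $2$-cycles through mutable vertices. We finish by showing that it does not, so the Jacobian hypothesis in Corollary~\ref{c:fz} is needed even at these vertices.

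\begin{eg}
\label{e:counter}
For $i\in\{1,2\}$, write $i'=3-i$. Let $B$ be the algebra with vertices $0,1,2$, arrows $\alpha_i\colon i\to i'$, $p_i\colon0\to i$ and $q_i\colon i\to0$, and relations
\[\alpha_{i'}\alpha_i=p_iq_i,\qquad\alpha_ip_i=0,\qquad q_{i'}\alpha_i=0,\qquad q_ip_i=0.\]
All paths of length $3$ vanish in $B$. The indecomposable projective $\Pi_0=Be_0$ has basis $e_0,p_1,p_2$, while $\Pi_i=Be_i$ has basis $e_i,\alpha_i,q_i,p_1q_i,p_2q_i$ for $i=1,2$. Let $Z_i=\rad\Pi_i$. It is generated by $\alpha_i$ and $q_i$, and the kernel of its projective cover is generated by $(\alpha_{i'},-p_i)$ and $(q_{i'},0)$. This gives exact sequences
\begin{equation}
\label{eq:exchange}
0\to Z_{i'}\to\Pi_{i'}\oplus\Pi_0\to Z_i\to0.
\end{equation}
Hence, for any finite-dimensional $B$-module $M$,
\begin{gather*}
\Hom_B(Z_i,M)=\{(u,v)\in e_{i'}M\times e_0M:\alpha_{i'}u=p_iv,\ q_{i'}u=0\},\\
\dim\Ext^1_B(Z_i,M)=\dim\Hom_B(Z_1\oplus Z_2,M)-\dim e_{i'}M-\dim e_0M.
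\end{gather*}
For $M=\Pi_0$, $\Pi_1$ and $Z_1$, the dimensions of $\Hom_B(Z_1,M)$ and $\Hom_B(Z_2,M)$ are $(1,1)$, $(2,1)$ and $(2,1)$ respectively. Using the symmetry exchanging $1$ and $2$, we get
\[\Ext^1_B(Z_i,B)=0,\qquad\Ext^1_B(Z_i,Z_i)=0,\qquad\Ext^1_B(Z_i,Z_{i'})=\KK.\]
Moreover $Z_i$ is indecomposable, since $\End_B(Z_i)$ is spanned by the identity and the square-zero map with $\alpha_i\mapsto p_{i'}q_i$ and $q_i\mapsto0$.

Let $\cE=\add(B\oplus Z_1\oplus Z_2)$. Every extension between objects of $\cE$ is a direct sum of split sequences and copies of \eqref{eq:exchange}. So $\cE$ is extension-closed, and is a Hom-finite Frobenius category with projectives $\add B$. Its stable category is semisimple, with two simple objects exchanged by the suspension, and is therefore $2$-Calabi--Yau. The basic cluster-tilting objects are $B\oplus Z_1$ and $B\oplus Z_2$, and by symmetry it is enough to consider $T=B\oplus Z_1$.

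We show that $\End_B(T)^\op$ has global dimension at most $3$. Write $(T,-)$ for $\Hom_B(T,-)$. By \eqref{eq:exchange}, the module $(T,Z)$ has projective dimension at most $1$ for every $Z\in\cE$. The simple module at $Z_1$ is $\Ext^1_B(T,Z_2)$, and the exact sequence
\[0\to(T,Z_2)\to(T,\Pi_2\oplus\Pi_0)\to(T,Z_1)\to\Ext^1_B(T,Z_2)\to0\]
shows that it has projective dimension at most $3$. The other simple modules have first syzygies $(T,\rad\Pi_j)$, where $\rad\Pi_j$ is $Z_1$, $Z_2$, or the sum $L_1\oplus L_2$ of the tops of $\Pi_1$ and $\Pi_2$. The maps $\Pi_1\to L_1$ and $\Pi_2\oplus Z_1\to L_2$, non-zero on each summand, are right $\add T$-approximations. Their kernels are $Z_1$ and an extension of $Z_1$ by $Z_2$, and so lie in $\cE$. Thus each $(T,L_i)$ has projective dimension at most $2$, and $\cE$ is a Frobenius cluster category.

Since $\Ext^1_B(T,Z_2)$ and $\Ext^1_B(Z_2,T)$ are one-dimensional, the maps $\Pi_2\oplus\Pi_0\to Z_1$ and $Z_1\to\Pi_1\oplus\Pi_0$ of \eqref{eq:exchange} are minimal right and left almost split in $\add T$, respectively. Both involve $\Pi_0$. So the Gabriel quiver of $\End_B(T)^\op$ has a $2$-cycle between the mutable vertex $Z_1$ and the frozen vertex $\Pi_0$.
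\end{eg}

\end{document}
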